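\documentclass{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Metric flows, Ollivier curvature, Wasserstein monotonicity, Cartesian products and Gaussian isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
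\maketitle

\begin{abstract}
We show that the McCann--Topping monotonicity
\[
W_2(\nu_{x;s},\nu_{y;s})\leq d_t(x,y)
\]
does not extend from super Ricci flows to Bamler's metric flows. Our counterexample is an arbitrarily small smooth perturbation of the heat flow on the round shrinking two-sphere, and it violates the monotonicity of $W_p$ for every $p>1$. It rests on a characterization of the elliptic operators that generate metric flows, in terms of Ollivier curvature and Killing tensors. As a consequence, metric flows are not closed under Cartesian products. Both properties are restored by adding the sharp Gaussian isoperimetric inequality to the axioms, and no weaker constant suffices.
\end{abstract}

\tableofcontents

\section{Introduction}

Synthetic notions of Ricci flow are needed to describe the spaces that appear as limits of smooth flows. Most of them start from the super Ricci flow inequality $\partial_t g\geq -2\Ric$, because it can be expressed through the heat equation in many equivalent ways \cite{MT,ACT,HaslhoferNaber,Sturm,KopferSturm}. McCann and Topping \cite{MT} characterized it by the estimate
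\begin{equation}\label{eq:Wp}
W_p(\nu_{x;s},\nu_{y;s})\leq d_t(x,y)
\end{equation}
for $p=2$, and also for $p=1$. Here $x,y$ are points at time $t$, the measures $\nu_{x;s},\nu_{y;s}$ are their conjugate heat kernels at time $s<t$, and $W_p$ is the Wasserstein distance. The estimate holds for all $p$ by \cite{ACT}, and the static case is due to von Renesse and Sturm \cite{vRS}. The exponent $p=2$ underlies the theory of super Ricci flows of metric measure spaces \cite{Sturm,KopferSturm}.

Bamler's compactness theory \cite{BamlerCompactness} uses a different notion, called a \emph{metric flow}. Its only analytic axiom is a sharp gradient estimate \cite{BamlerEntropy}: if $u$ solves the heat equation and $\Phi$ is the Gaussian distribution function, then
\[
|\nabla \Phi^{-1}(u_s)|\leq \frac1{\sqrt T}
\qquad\Longrightarrow\qquad
|\nabla \Phi^{-1}(u_t)|\leq \frac1{\sqrt{T+t-s}}.
\]
This axiom implies \eqref{eq:Wp} for $p=1$. A basic question in comparing the two theories is whether it also implies \eqref{eq:Wp} for $p=2$, at least for the $H$-concentrated flows to which the compactness theory applies. For the heat equation of the Laplace--Beltrami operator the answer is yes, by \cite{MT}. To our knowledge, the general case has not been decided.

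We answer the question in the negative, for all $p>1$ at once (Theorem~\ref{thm:main}). The counterexample is compact, smooth and self-similar. Its time slices are exactly those of the Ricci flow on the round sphere, and its generator is arbitrarily close to the Laplacian. To find it, we determine all elliptic operators on closed manifolds that generate a metric flow (Theorem~\ref{thm:char}). Three conditions are necessary and sufficient: the noise is at least that of Brownian motion, the diffusion tensor is a Killing tensor, and the Ollivier curvature is non-negative. Monotonicity for some $p>1$ imposes a further equation in every direction of zero curvature (Theorem~\ref{thm:obstruction}), and we arrange for this equation to fail.

The closest earlier work is by Veysseire \cite{Veysseire}. He computed Ollivier's curvature \cite{Ollivier} for diffusions whose diffusion tensor is not the metric. He also identified the Killing condition as the one that permits a coupling whose distance has no martingale part, and attached a second, smaller curvature to such couplings. What we add is that Bamler's axiom requires the Killing condition but only the larger curvature, together with an example in which the difference occurs at the minimum of the curvature.

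It follows that the Cartesian product of two metric flows need not be a metric flow, even if one factor is the real line (Theorem~\ref{thm:products}). On the positive side, we show that metric flows whose kernels satisfy the sharp Gaussian isoperimetric inequality obey \eqref{eq:Wp} for all $p\leq\infty$ and are closed under products (Theorem~\ref{thm:iso}). This class contains all compact super Ricci flows.

After fixing notation in Section~\ref{s:setup}, we prove the characterization and construct the counterexample in Section~\ref{s:main}. Section~\ref{s:applications} treats gradient estimates, products and the isoperimetric axiom. Section~\ref{s:discussion} explains the example informally through couplings and relates it to super Ricci flows.

\subsection{Setup and notation}\label{s:setup}

Let
\[
\Phi(r):=\frac1{\sqrt{4\pi}}\int_{-\infty}^r e^{-z^2/4}\,dz,
\]
regarded as a bijection from $[-\infty,\infty]$ to $[0,1]$. It satisfies $\Phi''(r)=-\frac r2\Phi'(r)$.

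By a \emph{flow} $\X$ over an open interval $J$ we mean a family of complete separable metric spaces $(X_t,d_t)_{t\in J}$ together with Markov kernels $x\mapsto\nu_{x;s}$ from $X_t$ to $X_s$, for $s\leq t$, such that the operators\[
P_{t,s}u(x):=\int_{X_s}u\,d\nu_{x;s}
\]
satisfy $P_{t,t}=\id$ and $P_{t,r}P_{r,s}=P_{t,s}$.

\begin{definition}[see {\cite[Section~3]{BamlerCompactness}}]
A flow is a \emph{metric flow} if the following holds for all $s<t$ and $T\geq0$. Let $u:X_s\to[0,1]$ be measurable, and if $T>0$, suppose that $u=\Phi\circ f$ with a $T^{-1/2}$-Lipschitz function $f$. Then $P_{t,s}u$ is constant or equal to $\Phi\circ f'$ with a $(T+t-s)^{-1/2}$-Lipschitz function $f'$.

The flow is \emph{$H$-concentrated} if for all $s<t$ and $x,y\in X_t$,
\[
\iint d_s^2\,d\nu_{x;s}\,d\nu_{y;s}\leq d_t(x,y)^2+H(t-s).
\]
\end{definition}

We call a flow \emph{$W_p$-monotone} if \eqref{eq:Wp} holds for all $s<t$ and $x,y\in X_t$. This property becomes stronger as $p$ increases. We use two facts from \cite[Section~3]{BamlerCompactness}. Every metric flow is $W_1$-monotone. Every super Ricci flow on a closed $n$-manifold is an $H_n$-concentrated metric flow, where $H_n=4+(n-1)\pi^2/2$.

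The \emph{Cartesian product} $\X\times\X'$ is the flow with time slices $X_t\times X'_t$, distances $(d_t^2+d_t'^2)^{1/2}$ and kernels $\nu_{x;s}\otimes\nu'_{x';s}$. The real line is regarded as a static flow whose kernel $\nu_{x;s}$ is the normal distribution with mean $x$ and variance $2(t-s)$.

Now let $M$ be a closed connected manifold with a smooth family of Riemannian metrics $g_t$, and let
\[
L_tu:=\tr(a_t\nabla^2u)+\langle b_t,\nabla u\rangle.
\]
Here $a_t$ is a field of symmetric positive definite endomorphisms and $b_t$ is a vector field, both smooth in space and time. All geometric quantities refer to $g_t$, and Hessians are viewed as endomorphisms. We write $\Box:=\partial_t-L_t$. The solution operators of $\Box u=0$ and the Riemannian distances define a flow, which we call a \emph{diffusion flow}. Finally, $v\otimes w$ denotes the map $z\mapsto\langle w,z\rangle v$.

\section{Ollivier curvature and metric flows}\label{s:main}

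Both the gradient axiom and Wasserstein monotonicity can be read off from one quadratic polynomial in the Hessian. The axiom tests this polynomial only on Hessians of distance functions, whereas monotonicity for $p>1$ tests it on all Hessians.

\subsection{Bochner formula}

Fix a diffusion flow. For a tangent vector $\xi$, let $R_\xi v:=R(v,\xi)\xi$, so that $\tr R_\xi=\Ric(\xi,\xi)$. For a symmetric endomorphism $S$ of the same tangent space, put
\[
B(\xi,S):=\tr(aS^2)-\tr\big((\nabla_\xi a)S\big)+\tr(aR_\xi)-\langle\nabla_\xi b,\xi\rangle+\tfrac12(\partial_tg)(\xi,\xi).
\]
Note that $B(\lambda\xi,\lambda S)=\lambda^2B(\xi,S)$.

\begin{lemma}[Bochner formula]\label{lem:bochner}
Let $w$ be a smooth function of space and time, and let $\xi=\nabla w$ and $S=\nabla^2w$. Then,
\begin{equation}\label{eq:bochner}
\tfrac12\Box|\xi|^2=\langle\xi,\nabla\Box w\rangle-B(\xi,S).
\end{equation}
If $\Box\Phi(w)=0$, then
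\begin{equation}\label{eq:bochnerPhi}
\Box|\xi|^2=-2B(\xi,S)-|\xi|^2\langle a\xi,\xi\rangle-w\langle(\nabla_\xi a)\xi,\xi\rangle-2w\langle a\xi,S\xi\rangle.
\end{equation}
\end{lemma}

\begin{proof}
We have $\frac12\nabla|\xi|^2=S\xi$, and the Ricci identity gives $\frac12\nabla^2|\xi|^2=S^2+\nabla_\xi S+R_\xi$. Hence,
\begin{align*}
\tfrac12L|\xi|^2&=\tr(aS^2)+\tr(a\nabla_\xi S)+\tr(aR_\xi)+\langle b,S\xi\rangle,\\
\langle\xi,\nabla Lw\rangle&=\tr\big((\nabla_\xi a)S\big)+\tr(a\nabla_\xi S)+\langle\nabla_\xi b,\xi\rangle+\langle b,S\xi\rangle,\\
\tfrac12\partial_t|\xi|^2&=\langle\xi,\nabla\partial_tw\rangle-\tfrac12(\partial_tg)(\xi,\xi).
\end{align*}
These three identities give \eqref{eq:bochner}. If $\Box\Phi(w)=0$, then $\Box w=-\frac w2\langle a\xi,\xi\rangle$, and inserting this in \eqref{eq:bochner} gives \eqref{eq:bochnerPhi}.
\end{proof}

\begin{definition}
The \emph{Ollivier curvature} of the flow at a unit vector $\xi$ is
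\[
\kappa(\xi):=\min\{B(\xi,S):S\xi=0\}.
\]
Since $B$ is a strictly convex quadratic polynomial in $S$, the minimum is attained at a unique $S_\xi$, which depends continuously on $\xi$. The \emph{defect} at $\xi$ is the vector
\[
\delta(\xi):=(\nabla_\xi a)\xi-S_\xi a\xi.
\]
\end{definition}

Recall that $a$ is a \emph{Killing tensor} if $\langle(\nabla_\xi a)\xi,\xi\rangle=0$ for all $\xi$. Equivalently, $\langle a\dot\gamma,\dot\gamma\rangle$ is constant along every geodesic $\gamma$. The defect measures how much $B$ can be lowered by dropping the constraint $S\xi=0$.

\begin{lemma}[Releasing the constraint]\label{lem:defect}
Let $a$ be a Killing tensor and $\xi$ a unit vector. Put $\delta=\delta(\xi)$ and $E=\delta\otimes\xi+\xi\otimes\delta$. Then $\delta\perp\xi$ and $E\xi=\delta$, and as $\eta\to0$,
\[
B(\xi,S_\xi+\eta E)=\kappa(\xi)-2\eta|\delta|^2+O(\eta^2).
\]
\end{lemma}

\begin{proof}
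We have $\langle\delta,\xi\rangle=\langle(\nabla_\xi a)\xi,\xi\rangle-\langle a\xi,S_\xi\xi\rangle=0$, and so $E\xi=\delta$. The coefficient of $\eta$ is $\tr(GE)$ with the symmetric endomorphism $G=aS_\xi+S_\xi a-\nabla_\xi a$. Since $G\xi=-\delta$, it equals $2\langle G\xi,\delta\rangle=-2|\delta|^2$.
\end{proof}

\subsection{Characterization of metric flows}

The sufficiency part of the next theorem extends the maximum principle argument of \cite{BamlerEntropy}, which treats the Laplacian.

\begin{theorem}[Diffusions that generate metric flows]\label{thm:char}
A diffusion flow is a metric flow if and only if at every time,
\begin{enumerate}[(i)]
\item $a\geq\id$,
\item $a$ is a Killing tensor,
\item $\kappa\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that (i)--(iii) hold. Let $f$ be smooth, write $\Phi(w_t)=P_{t,s}\Phi(f)$, and let $m(t):=\max_M|\nabla w_t|^2$. At a point where the maximum is attained, we have $S\xi=0$ and $L|\xi|^2\leq0$, in the notation of Lemma~\ref{lem:bochner}. There $B(\xi,S)\geq0$ by (iii), and the last two terms of \eqref{eq:bochnerPhi} vanish. Together with (i), this gives
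\[
\partial_t|\xi|^2\leq-|\xi|^4.
\]
The locally Lipschitz function $m$ therefore satisfies $m'\leq-m^2$ almost everywhere. If $m(s)\leq1/T$, it follows that $m(t)\leq1/(T+t-s)$.

A Lipschitz function on $M$ is a uniform limit of smooth functions whose Lipschitz constants converge to its own. This proves the axiom for $T>0$. For $T=0$, let $u:M\to[0,1]$ be measurable and let $s<r<t$. As the heat kernel is smooth and positive, $P_{r,s}u$ is either constant or smooth with values in $(0,1)$. In the second case, $\Phi^{-1}(P_{t,s}u)$ is $(t-r)^{-1/2}$-Lipschitz by the case $T>0$. We let $r\downarrow s$.

Conversely, suppose that the flow is a metric flow. Fix a time $s$, a point $x$ and a unit vector $\xi$ at $x$. Choose a smoothly bounded domain whose boundary passes through $x$ with outer normal $\xi$ and shape operator $S_\xi|_{\xi^\perp}$. Its signed distance function $\rho$ is smooth near the boundary, with $\nabla\rho(x)=\xi$ and $\nabla^2\rho(x)=S_\xi$. Let $f=\chi\circ\rho$, where $\chi$ is smooth, $0\leq\chi'\leq1$, $\chi(r)=r$ near zero, and $\chi'$ has sufficiently small support. Then $f$ is smooth and $1$-Lipschitz on $M$, and $|\nabla f|=1$ near $x$.

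For $\lambda>0$ and $c\in\R$, write $\Phi(w_t)=P_{t,s}\Phi(\lambda f+c)$. The axiom gives
\[
|\nabla w_t|^2(x)\leq\frac1{\lambda^{-2}+t-s},
\]
with equality at $t=s$. Hence $\partial_t|\nabla w|^2\leq-\lambda^4$ at $(x,s)$, while $L|\nabla w|^2=0$ there. By \eqref{eq:bochnerPhi},
\[
2\kappa(\xi)+\lambda^2\big(\langle a\xi,\xi\rangle-1\big)+c\lambda\langle(\nabla_\xi a)\xi,\xi\rangle\geq0.
\]
Letting $c\to\pm\infty$ gives (ii). Then $\lambda\to\infty$ gives (i), and $\lambda\to0$ gives (iii).
\end{proof}

\subsection{An obstruction to Wasserstein monotonicity}

For $1\leq q<\infty$, consider the pointwise gradient estimate
\begin{equation}\label{eq:Gq}
|\nabla P_{t,s}f|^q\leq P_{t,s}|\nabla f|^q\qquad\mbox{for all smooth $f$ and all $s<t$}.
\end{equation}
We need the easy direction of Kuwada's duality \cite{Kuwada}, and we include its proof.

\begin{lemma}\label{lem:duality}
If a diffusion flow is $W_p$-monotone for some $p\in(1,\infty]$, then \eqref{eq:Gq} holds for some $q<\infty$.
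\end{lemma}

\begin{proof}
We may assume $p\leq2$. Let $q$ be the conjugate exponent. By Taylor's formula and compactness,
\[
|f(z)-f(z')|\leq|\nabla f|(z)\,d_s(z,z')+Cd_s(z,z')^p.
\]
We integrate against a $W_p$-optimal coupling of $\nu_{x;s}$ and $\nu_{y;s}$. H\"older's inequality gives
\[
|P_{t,s}f(x)-P_{t,s}f(y)|\leq\big(P_{t,s}|\nabla f|^q(x)\big)^{1/q}d_t(x,y)+Cd_t(x,y)^p.
\]
Now divide by $d_t(x,y)$ and let $y\to x$.
\end{proof}

\begin{theorem}[Vanishing of the defect]\label{thm:obstruction}
Suppose that a diffusion flow is a metric flow and satisfies \eqref{eq:Gq} for some $q<\infty$. Then $\delta(\xi)=0$ for every unit vector $\xi$ with $\kappa(\xi)=0$.
\end{theorem}

\begin{proof}
By Jensen's inequality we may assume that $q$ is an even integer. Let $\xi$ be a unit vector at $(x,s)$ and let $S$ be any symmetric endomorphism. Choose a smooth $f$ with $\nabla f(x)=\xi$ and $\nabla^2f(x)=S$, and put $u_t=P_{t,s}f$. Differentiating \eqref{eq:Gq} at $t=s$ gives $\Box|\nabla u|^q\leq0$ at $(x,s)$. By \eqref{eq:bochner} and the chain rule, this means
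\[
B(\xi,S)+(q-2)\langle aS\xi,S\xi\rangle\geq0.
\]
By Theorem~\ref{thm:char}, $a$ is a Killing tensor, so we can take $S=S_\xi+\eta E$ as in Lemma~\ref{lem:defect}. Then $S\xi=\eta\delta(\xi)$, and we obtain
\[
\kappa(\xi)-2\eta|\delta(\xi)|^2+O(\eta^2)\geq0.
\]
If $\kappa(\xi)=0$, letting $\eta\downarrow0$ shows $\delta(\xi)=0$.
\end{proof}

\subsection{A perturbation of the Laplacian on the sphere}

We now look for an operator whose defect is non-zero where its curvature is smallest. A Killing field of the sphere produces the defect, and a potential of larger size determines where the minimum lies.

Let $g$ be the round metric on the unit sphere $\mathbb S^2\subset\R^3$. Put
\[
\omega:=(1,0,1),\qquad V(x):=\omega\times x,\qquad\psi(x):=x_1^2-x_2^2.
\]
For small $\eps>0$, define
\[
A:=\id+\eps^2\,V\otimes V,\qquad\Lambda f:=e^{\eps\psi}\Div\big(e^{-\eps\psi}A\nabla f\big).
\]
We write $B^0,\kappa^0,S^0_\xi,\delta^0$ for the quantities belonging to the static diffusion flow given by $g$ and $\Lambda$.

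\begin{lemma}\label{lem:sphere}
The tensor $A$ is a Killing tensor, and
\[
K:=\min\kappa^0=1-4\eps+O(\eps^2).
\]
If $\eps$ is small enough, then $\delta^0(\xi)\neq0$ at every unit vector $\xi$ with $\kappa^0(\xi)=K$.
\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector at $x$, and let $n=x\times\xi$. All error terms below are uniform in $(x,\xi)$.

Step 1: We differentiate $A$. Along the geodesic $\gamma(r)=x\cos r+\xi\sin r$, the vectors $\dot\gamma$ and $n$ form a parallel frame. Since $\gamma\times\dot\gamma=n$ and $\gamma\times n=-\dot\gamma$, we have
\[
\langle V,\dot\gamma\rangle=\langle\omega,n\rangle,\qquad\langle V,n\rangle=-\langle\omega,\dot\gamma\rangle.
\]
The first expression is constant, so $A$ is a Killing tensor. Differentiating the product of the two expressions at $r=0$, with $\ddot\gamma=-\gamma$, gives
\begin{equation}\label{eq:mixed}
\langle(\nabla_\xi A)\xi,n\rangle=\eps^2\langle\omega,n\rangle\langle\omega,x\rangle.
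\end{equation}

Step 2: We expand the curvature and the defect. For $S=S^0_\xi$, the inequality $B^0(\xi,S)\leq B^0(\xi,0)$ gives
\[
|S|^2\leq\tr(AS^2)\leq\tr\big((\nabla_\xi A)S\big),
\]
and so $S^0_\xi=O(\eps^2)$. The drift of $\Lambda$ is $\Div A-\eps A\nabla\psi$, which equals $-\eps\nabla\psi+O(\eps^2)$ in $C^1$. As $\Ric=g$, we obtain
\begin{equation}\label{eq:kappa0}
\kappa^0(\xi)=1+\eps\langle\nabla^2\psi\,\xi,\xi\rangle+O(\eps^2).
\end{equation}
Moreover, $S^0_\xi A\xi=S^0_\xi(A-\id)\xi=O(\eps^4)$. Thus by \eqref{eq:mixed},
\begin{equation}\label{eq:delta0}
\langle\delta^0(\xi),n\rangle=\eps^2\langle\omega,n\rangle\langle\omega,x\rangle+O(\eps^4).
\end{equation}

Step 3: We locate the minimum. Differentiating $\psi\circ\gamma$ twice gives
\[
\langle\nabla^2\psi\,\xi,\xi\rangle=2\big(\psi(\xi)-\psi(x)\big)\geq-4,
\]
with equality exactly at the four pairs $(x,\xi)=(\pm e_1,\pm e_2)$. By \eqref{eq:kappa0}, we get $K=1-4\eps+O(\eps^2)$, and the minimizers of $\kappa^0$ approach these four pairs as $\eps\to0$. At each of the four pairs, $n=\pm e_3$ and hence $|\langle\omega,n\rangle\langle\omega,x\rangle|=1$. By \eqref{eq:delta0}, we have $|\delta^0|\geq\eps^2/2$ at every minimizer once $\eps$ is small.
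\end{proof}

\subsection{Failure of Wasserstein monotonicity}

Put $\mathcal L:=\Lambda/K$. Let $\X_\eps$ be the diffusion flow on $\mathbb S^2$ over $(-\infty,0)$ given by
\[
g_t:=2|t|\,g,\qquad L_t:=\frac1{2|t|}\mathcal L.
\]
The metrics $g_t$ form the round shrinking Ricci flow. The operator $\mathcal L$ is symmetric with respect to $e^{-\eps\psi}d\mathrm{vol}$, and its coefficients converge smoothly to those of the Laplacian as $\eps\to0$. We have
\begin{equation}\label{eq:timechange}
P_{t,s}=e^{\tau\mathcal L},\qquad\mbox{where}\qquad e^{-2\tau}=\frac ts,\qquad t-s=|s|(1-e^{-2\tau}).
\end{equation}

\begin{theorem}[Main theorem]\label{thm:main}
Let $H>H_2=4+\pi^2/2$. For all sufficiently small $\eps>0$, the flow $\X_\eps$ is an $H$-concentrated metric flow which is not $W_p$-monotone for any $p\in(1,\infty]$.
\end{theorem}

\begin{proof}
Step 1: We show that $\X_\eps$ is a metric flow. Its diffusion tensor is $a_t=A/K$. By Lemma~\ref{lem:sphere}, this is a Killing tensor, and $a_t\geq\id$ because $0<K<1$. At time $t=-1/2$ we have $g_t=g$ and $\partial_tg_t=-2g$, so that $B=B^0/K-|\xi|^2$. Therefore, at this time,
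\begin{equation}\label{eq:kappaflow}
\kappa=\frac{\kappa^0}K-1\geq0,\qquad S_\xi=S_\xi^0,\qquad\delta=\frac{\delta^0}K.
\end{equation}
By parabolic scaling, the curvature at time $t$ in the same direction is $(\kappa^0/K-1)/(2|t|)$. So Theorem~\ref{thm:char} applies.

Step 2: We show that monotonicity fails. Let $\xi$ minimize $\kappa^0$. By \eqref{eq:kappaflow} and Lemma~\ref{lem:sphere}, we have $\kappa(\xi)=0$ and $\delta(\xi)\neq0$ at time $-1/2$. By Theorem~\ref{thm:obstruction}, the estimate \eqref{eq:Gq} fails for every finite $q$. By Lemma~\ref{lem:duality}, the flow is not $W_p$-monotone for any $p>1$.

Step 3: We show $H$-concentration, following the argument for super Ricci flows in \cite{BamlerEntropy}. Let $d=d(x,y)$ be the distance of $g$. For $d<\pi$, the Hessian of $d^2$ in either variable has the eigenvalues $2$ and $2d\cot d\leq2$. The tensor $A/K-\id$ is positive semidefinite and of size $O(\eps)$, and the drift of $\mathcal L$ is $O(\eps)$. Hence,
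\[
(\mathcal L_x+\mathcal L_y)d^2+2d^2\leq4+4d\cot d+2d^2+C\eps.
\]
The function $4d\cot d+2d^2$ has derivative $4\cot d\,(1-d\cot d)$, so its maximum is $\pi^2/2$, attained at $d=\pi/2$. For small $\eps$, the right hand side is therefore at most $H$. This means that
\[
\phi_\tau:=e^{-2\tau}d^2+\frac H2(1-e^{-2\tau})
\]
satisfies $\partial_\tau\phi_\tau\geq(\mathcal L_x+\mathcal L_y)\phi_\tau$ away from antipodal pairs.

Let $v_\tau:=e^{\tau(\mathcal L_x+\mathcal L_y)}d^2$, which is smooth for $\tau>0$. The difference $\phi_\tau-v_\tau$ has no local minimum at an antipodal pair, because $d^2(\cdot,y)$ has a conical maximum at $-y$. So the maximum principle gives $v_\tau\leq\phi_\tau$. Multiplying by $2|s|$ and using \eqref{eq:timechange}, we conclude
\[
\iint d_s^2\,d\nu_{x;s}\,d\nu_{y;s}\leq2|t|\,d(x,y)^2+H(t-s)=d_t(x,y)^2+H(t-s).\qedhere
\]
\end{proof}

\section{Applications}\label{s:applications}

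We first draw two further consequences from the example. We then give an additional axiom which excludes it. Throughout, $\eps$ is as in Theorem~\ref{thm:main}.

\subsection{Gradient estimates}

On a super Ricci flow, \eqref{eq:Gq} holds for all $q\geq1$, and the case $q=2$ is the Bakry--\'Emery estimate. Step 2 above shows that only the endpoint $q=\infty$ follows from the axioms of a metric flow.

\begin{corollary}
For every $q\in[1,\infty)$, there are times $s<t$, a smooth function $f$ and a point $x$ such that on the metric flow $\X_\eps$,
\[
|\nabla P_{t,s}f|^q(x)>P_{t,s}|\nabla f|^q(x).
\]
\end{corollary}

\subsection{Cartesian products}

The distance $W_1$ on a product with the real line detects the distance $W_2$ on the other factor.

\begin{lemma}\label{lem:line}
Let $\X$ be a flow with bounded time slices. If $\X\times\R$ is $W_1$-monotone, then $\X$ is $W_2$-monotone.
\end{lemma}

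\begin{proof}
Fix $s<t$ and $x,y\in X_t$, and let $R>0$. Take a $W_1$-optimal coupling of the kernels based at $(x,0)$ and $(y,R)$. Let $\rho$ be the distance between the first components, let $U$ be the difference of the second components, and put $D=(\rho^2+U^2)^{1/2}$. Then $\E U=R$, and by monotonicity,
\[
\E(D-U)\leq\sqrt{d_t(x,y)^2+R^2}-R\leq\frac{d_t(x,y)^2}{2R}.
\]
Let $Y:=\diam X_s+|U-R|$. Its mean is bounded independently of $R$, and $|U|\leq D\leq R+Y$. From $\rho^2=(D-U)(D+U)$ we get
\[
D-U\geq\frac{\rho^2}{2(R+Y)}\geq\frac{\rho^2}{2R}-\frac{(\diam X_s)^2\,Y}{2R^2}.
\]
Taking expectations gives $W_2(\nu_{x;s},\nu_{y;s})^2\leq\E\rho^2\leq d_t(x,y)^2+C/R$. Now let $R\to\infty$.
\end{proof}

\begin{theorem}[Products of metric flows]\label{thm:products}
Neither $\X_\eps\times\R$ nor $\X_\eps\times\X_\eps$ is a metric flow.
\end{theorem}

\begin{proof}
Since metric flows are $W_1$-monotone, the first claim follows from Lemma~\ref{lem:line} and Theorem~\ref{thm:main}.

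The second product is a diffusion flow on $\mathbb S^2\times\mathbb S^2$. Let $\widehat B$ be its Bochner form. At time $-1/2$, choose a unit vector $\xi$ with $\kappa(\xi)=0$ and $\delta=\delta(\xi)\neq0$. With $E$ from Lemma~\ref{lem:defect}, put
\[
\Xi:=(\xi,\xi),\qquad
\widehat S:=\begin{pmatrix}S_\xi+\eta E&-\eta\,\delta\otimes\xi\\-\eta\,\xi\otimes\delta&S_\xi\end{pmatrix}.
\]
Then $\widehat S$ is symmetric, and $\widehat S\,\Xi=0$ because $E\xi=\delta$ and $\delta\perp\xi$. The diffusion tensor of the product and its covariant derivative are block diagonal, so the off-diagonal blocks contribute only $O(\eta^2)$ to $\widehat B$. Hence,
\[
\widehat B(\Xi,\widehat S)=B(\xi,S_\xi+\eta E)+B(\xi,S_\xi)+O(\eta^2)=-2\eta|\delta|^2+O(\eta^2).
\]
This is negative for small $\eta>0$, so condition (iii) of Theorem~\ref{thm:char} fails.
\end{proof}

\subsection{Gaussian isoperimetry}

For a subset $F$ of a metric space, let $F^r$ be its open $r$-neighborhood. We consider two inequalities, required for all $s<t$, all $x,y\in X_t$, all $r>0$ and all Borel sets $F\subset X_s$:
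\begin{align}
\Phi^{-1}\big(\nu_{x;s}(F)\big)&\leq\Phi^{-1}\big(\nu_{y;s}(F)\big)+\frac{d_t(x,y)}{\sqrt{t-s}},\tag{A}\label{eq:A}\\
\Phi^{-1}\big(\nu_{x;s}(F^r)\big)&\geq\Phi^{-1}\big(\nu_{x;s}(F)\big)+\frac r{\sqrt{t-s}}.\tag{B}\label{eq:B}
\end{align}
Every metric flow satisfies \eqref{eq:A}, which is the case $T=0$ of the axiom for indicator functions. Inequality \eqref{eq:B} is the Gaussian isoperimetric inequality. It strengthens the concentration inequality of Hein and Naber \cite{HeinNaber}.

\begin{definition}
A flow is \emph{isoperimetric} if it satisfies \eqref{eq:A} and \eqref{eq:B}.
\end{definition}

That each of the two inequalities tensorizes is known in other settings: see \cite{DRS} for \eqref{eq:A}, under the name Gaussian differential privacy, and \cite{Bobkov,BartheMaurey} for \eqref{eq:B}. We give a common proof, which also shows that together they imply the full gradient axiom.

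\begin{theorem}[Isoperimetric flows]\label{thm:iso}
\leavevmode
\begin{enumerate}[(a)]
\item Every isoperimetric flow is $W_\infty$-monotone.
\item Every isoperimetric flow is a metric flow.
\item The Cartesian product of two isoperimetric flows is isoperimetric.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $s<t$. After rescaling, we may assume $t-s=1$. We write $\nu_x=\nu_{x;s}$ and $d=d_t(x,y)$.

For (a), let $r>d$. Combining \eqref{eq:A} and \eqref{eq:B} gives $\nu_x(F)\leq\nu_y(F^r)$ for all Borel sets $F$. By Strassen's theorem \cite{Strassen}, there is a coupling supported on $\{d_s\leq r\}$. Thus $W_\infty(\nu_x,\nu_y)\leq d$.

For (b) and (c), let $\Gamma:=d\Phi\otimes d\Phi$ be the Gaussian measure on $\R^2$. For Borel sets $G\subset\R^2$ and $v\in\R^2$,
\begin{equation}\label{eq:gauss}
\Phi^{-1}\big(\Gamma(G+v)\big)\leq\Phi^{-1}\big(\Gamma(G)\big)+|v|,\qquad
\Phi^{-1}\big(\Gamma(G^r)\big)\geq\Phi^{-1}\big(\Gamma(G)\big)+r.
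\end{equation}
The first inequality is the Neyman--Pearson lemma, and the second is the Gaussian isoperimetric inequality \cite{Borell,ST}. Given a probability measure $\nu$ and a measurable function $h$ with values in $[-\infty,\infty]$, put
\[
G(h,\nu):=\big\{(z,c)\in\R^2:\Phi(z)<\nu(h>c)\big\}.
\]
This set is preserved under decreasing either coordinate, and Fubini's theorem gives
\[
\Gamma\big(G(h,\nu)\big)=\int\Phi(h)\,d\nu.
\]
Inequality \eqref{eq:A}, applied to the sets $\{h>c\}$, gives
\begin{equation}\label{eq:shift}
G(h,\nu_x)\subset G(h,\nu_y)+(d,0).
\end{equation}

We now prove (b). The case $T=0$ follows from \eqref{eq:shift} and \eqref{eq:gauss} with $h=\Phi^{-1}(u)$. Let $T>0$ and $d>0$, let $h$ be $T^{-1/2}$-Lipschitz, and put $r=dT/(T+1)$. As $\{h>c\}^r\subset\{h>c-r/\sqrt T\}$, inequality \eqref{eq:B} gives
\[
G(h,\nu_y)+\big(r,-r/\sqrt T\big)\subset G(h,\nu_y).
\]
Together with \eqref{eq:shift}, this yields $G(h,\nu_x)\subset G(h,\nu_y)+v$ with $v=(d-r,r/\sqrt T)$. Since $|v|=d/\sqrt{T+1}$, the axiom follows from \eqref{eq:gauss}.

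It remains to prove (c). Let $F\subset X_s\times X'_s$ be a Borel set with sections $F_z\subset X_s'$. Let $(x,x')$ and $(y,y')$ be points at time $t$, and put $d'=d_t'(x',y')$. Define $h(z):=\Phi^{-1}(\nu'_{y'}(F_z))$ and $G:=G(h,\nu_y)$, so that $\Gamma(G)=(\nu_y\otimes\nu'_{y'})(F)$. By \eqref{eq:A} for the second factor and \eqref{eq:shift} for the first,
\[
(\nu_x\otimes\nu'_{x'})(F)\leq\int\Phi(h+d')\,d\nu_x\leq\Gamma\big(G+(d,d')\big).
\]
By \eqref{eq:gauss}, this is \eqref{eq:A} for the product.

Next, put $k(z):=\Phi^{-1}(\nu'_{y'}((F^r)_z))$, and let $r_1,r_2>0$ with $r_1^2+r_2^2\leq r^2$. If $d_s(z,w)<r_1$, then $(F_w)^{r_2}\subset(F^r)_z$, and so $k(z)\geq h(w)+r_2$ by \eqref{eq:B} for the second factor. Hence $\{h>c\}^{r_1}\subset\{k>c+r_2\}$, and \eqref{eq:B} for the first factor gives
\[
G+(r_1,r_2)\subset G(k,\nu_y).
\]
The set on the right is preserved under decreasing coordinates, so it contains $G^r$. Its Gaussian measure is $(\nu_y\otimes\nu'_{y'})(F^r)$. By \eqref{eq:gauss}, the product satisfies \eqref{eq:B}.
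\end{proof}

\section{Discussion}\label{s:discussion}

We close with an informal account of the example in terms of couplings. We then show that super Ricci flows are isoperimetric, and that the example misses this property by an arbitrarily small factor.

\subsection{Interpretation through couplings}

This subsection is heuristic and is not used in any proof; see \cite{Veysseire} for the underlying coupling computations. Consider two particles which follow the diffusion and start close together, separated in the direction $\xi$. The three conditions of Theorem~\ref{thm:char} have the following meaning.
\begin{itemize}
\item Each particle fluctuates along the connecting geodesic at least as much as Brownian motion does.
\item The two particles have the same variance along this geodesic.
\item The particles can be coupled so that their distance has non-positive drift.
\end{itemize}
A mismatch of the transversal noises creates positive drift. A mismatch of the radial noises creates only a martingale term, which is free for $W_1$ but not for $W_p$ with $p>1$. By the second condition, the radial noises can be matched exactly. When $\delta(\xi)\neq0$, however, doing so spoils the best transversal matching. In a direction of zero curvature there is no contraction left to pay for this.

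\subsection{Comparison to super Ricci flows}

Let $\I:=\Phi'\circ\Phi^{-1}$, so that $\I\I''=-1/2$. Suppose that a probability measure $\nu$ on a closed Riemannian manifold satisfies Bobkov's inequality
\begin{equation}\label{eq:bobkov}
\I\Big(\int u\,d\nu\Big)\leq\int\sqrt{\I(u)^2+\sigma|\nabla u|^2}\,d\nu
\end{equation}
for all smooth $u$ with values in $(0,1)$. Then $\Phi^{-1}(\nu(F^r))\geq\Phi^{-1}(\nu(F))+r/\sqrt\sigma$ for all Borel sets $F$, see \cite{Bobkov,BakryLedoux}. The next proof is the argument of Bakry and Ledoux \cite{BakryLedoux}, written for a time-dependent metric.

\begin{proposition}
Every super Ricci flow on a closed manifold is isoperimetric.
\end{proposition}

\begin{proof}
Such a flow is a metric flow, so \eqref{eq:A} holds. For $s\leq r\leq t$, let $u_r=P_{r,s}u$ and
\[
Q_r:=\sqrt{\I(u_r)^2+(t-r)|\nabla u_r|^2}.
\]
We have $\Box\,\I(u_r)^2=(1-2\I'(u_r)^2)|\nabla u_r|^2$, and $\Box|\nabla u_r|^2\leq-2|\nabla^2u_r|^2$ by \eqref{eq:bochner}. With the Cauchy--Schwarz inequality, this gives
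\[
\Box Q^2\leq-2\big(\I'(u_r)^2|\nabla u_r|^2+(t-r)|\nabla^2u_r|^2\big)\leq-2|\nabla Q|^2.
\]
Thus $\Box Q\leq0$, and so $Q_t\leq P_{t,s}Q_s$. This is \eqref{eq:bobkov} for $\nu_{x;s}$ with $\sigma=t-s$.
\end{proof}

The last proposition shows that the constant in \eqref{eq:B} cannot be relaxed in Theorem~\ref{thm:iso}(a), even if the full gradient axiom is assumed.

\begin{proposition}
Let $0<\theta<1$. If $\eps$ is small enough, then $\X_\eps$ satisfies \eqref{eq:B} with $\theta r/\sqrt{t-s}$ in place of $r/\sqrt{t-s}$.
\end{proposition}

\begin{proof}
The operator $\mathcal L$ is a weighted Laplacian whose metric and weight converge smoothly to the round ones as $\eps\to0$. Its Bakry--\'Emery curvature is therefore at least some $K'\in(0,1]$ with $K'\to1$. Its carr\'e du champ is at most $(1+O(\eps))|\nabla u|_g^2$. By the local inequality of \cite{BakryLedoux}, the kernel of $e^{\tau\mathcal L}$ satisfies \eqref{eq:bobkov}, with the carr\'e du champ in place of $|\nabla u|^2$ and with the constant
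\[
\frac{1-e^{-2K'\tau}}{2K'}\leq\frac{1-e^{-2\tau}}{2K'}.
\]
By \eqref{eq:timechange}, we have $\frac12(1-e^{-2\tau})|\nabla u|_g^2=(t-s)|\nabla u|_{g_s}^2$. So $\nu_{x;s}$ satisfies \eqref{eq:bobkov} for the metric $g_s$ with $\sigma=(1+O(\eps))(t-s)/K'$. For small $\eps$, this is at most $(t-s)/\theta^2$.
\end{proof}

\end{document}
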